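# The constant term in the free energy of the Dyson–Gaudin lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the logarithmic gas of $N$ particles on the $L$-th roots of unity at inverse temperature $\beta$. Suppose that the density tends to a rational number with denominator $q$ and that $\beta<2q^2$, or that it tends to an irrational number and $\beta>0$ is arbitrary. We prove that the normalized partition function is asymptotic to $\sqrt{\beta/2}\,e^{Lf(N/L)}$, as predicted by Stéphan, Furukawa, Misguich and Pasquier. This gives the universal constants in the Rényi–Shannon entropy of the XX chain and in the stabilizer Rényi entropy of the critical Ising chain for every index in $(0,4)\setminus\{1\}$.

## 1. Introduction and statement of the result

### 1.1. Definitions and known results

Let $0<N<L$ be integers and let $n>0$ be real. For $S\subset\mathbb Z/L\mathbb Z$ with $|S|=N$, set
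$$
p(S)=L^{-N}\prod_{\{x,y\}\subset S}\big|e^{2\pi ix/L}-e^{2\pi iy/L}\big|^2,\qquad Z_{L,N}=\sum_{|S|=N}p(S)^n .
$$
The *Dyson–Gaudin gas* at inverse temperature $\beta=2n$ is the probability measure $\mathbb P(S)=p(S)^n/Z_{L,N}$.

The numbers $p(S)$ are the squared amplitudes of the $N$-particle ground state of the periodic XX chain. Thus $(1-n)^{-1}\log Z_{L,N}$ is the Rényi–Shannon entropy of that state.

The same sum describes the ground state $\Psi$ of the periodic critical transverse-field Ising chain with $L$ spins. Its stabilizer Rényi entropy is defined by a sum over Pauli strings $P$, and it satisfies the exact identity [RR, KR]
$$
\mathcal M_n(L):=\frac1{1-n}\log\Big(2^{-L}\sum_P|\langle\Psi,P\Psi\rangle|^{2n}\Big)=\frac{\log Z_{2L,L}}{1-n}-L\log2. \tag{1.1}
$$

For some integer indices the partition function is explicit.

**Theorem 1.1** (Gaudin [Ga]). *If $n$ is a positive integer and $n(N-1)<L$, then*
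$$
Z_{L,N}=\frac{(nN)!}{N!\,(n!)^N L^{(n-1)N}} .
$$

By Stirling's formula, $\log Z_{L,N}$ then equals an extensive term plus $\frac12\log n+o(1)$. At half filling there are also exact formulas for $n=\frac12$ and $n=4$; see [St, RR] and the recent account [KR].

Stéphan, Furukawa, Misguich and Pasquier [SFMP] used a free-field argument and numerics to predict that the constant $\frac12\log n$ persists for all real $n$ until the gas crystallizes. At a density with denominator $q$, crystallization is expected at $n=q^2$; see also [NS, SMP]. Hoshino, Oshikawa and Ashida [HOA] derived the corresponding constant in (1.1) from boundary conformal field theory.

To our knowledge, these predictions have been proved only at exactly solvable values of $n$. The discrete $\beta$-ensembles of [BGG] have a different interaction, built from Gamma functions, and their loop equations do not apply here. We treat the entire predicted liquid phase.

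**Assumption 1.** $L\to\infty$ and $\rho:=N/L\to\rho_0\in(0,1)$. The index $n$ is fixed and satisfies $0<n<q^2$, where $q$ is the denominator of $\rho_0$ in lowest terms, and $q=\infty$ if $\rho_0$ is irrational.

### 1.2. Main results

**Theorem 1.2.** *For every $n>0$ and every rational $\rho\in(0,1)$, the limit $f_n(\rho)=\lim L^{-1}\log Z_{L,\rho L}$ exists, where $L\to\infty$ with $\rho L\in\mathbb Z$. Under Assumption 1,*
$$
Z_{L,N}=\sqrt n\;e^{Lf_n(N/L)}\,(1+o(1)).
$$

Together with (1.1), this gives the following.

**Corollary 1.3.** *For every $n\in(0,4)\setminus\{1\}$ there is a constant $m_n$ such that*
$$
\mathcal M_n(L)=m_nL-\frac{\log n}{2(n-1)}+o(1).
$$

The threshold $q^2$ has a simple interpretation. Read $S$ as a binary word. Inserting a suitable short word creates an excess charge $1/q$. This costs a factor of about $L^{-n/q^2}$ and can be done at $L$ places, so such defects are abundant when $n<q^2$. We will show that in this range they form a determinantal process in a random potential, conditionally on suitable auxiliary data.

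We do not treat $n\ge q^2$, and we give no rate for the error term.

### 1.3. Structure of the paper

Section 2 introduces the height function and states Proposition 2.2, a central limit theorem that includes the zero mode. From it we compute $Z_{2L,2N}/Z_{L,N}^2$ in Section 3 and deduce Theorem 1.2 in Section 4. Proposition 2.2 is proved in Section 5. The appendix proves the concentration bounds used throughout.

### 1.4. Notation

Constants $c,C>0$ do not depend on $L$. "With high probability" means with probability tending to one. The unit circle is $\mathbb T$. Complex Gaussian variables are centered and rotation invariant, and the variance of a complex variable $X$ is $\mathbb E|X-\mathbb EX|^2$. Functions on $\mathbb R/\mathbb Z$ have Fourier coefficients $\hat f_l$ and $L^2$ product $\langle\cdot,\cdot\rangle$. The Euclidean product of vectors is $(\cdot,\cdot)$.

## 2. Preliminaries and basic analysis

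A *height function* of $S$ is an $L$-periodic function $h:\mathbb Z\to\mathbb R$ such that
$$
h_x+\rho x\in\mathbb Z,\qquad \nabla h_x:=h_{x+1}-h_x=\mathbf 1_{x\in S}-\rho .
$$
It is unique up to adding an integer. Under $\mathbb P$ we take $h_0=0$. We identify $h$ with the function $t\mapsto h_{\lfloor Lt\rfloor}$ on $\mathbb R/\mathbb Z$.

Put $J(1)=\log\pi$ and $J(r)=-\log(1-r^{-2})$ for $r\ge2$, so that $J(r)\ge r^{-2}$. For a $K$-periodic sequence $u$, let
$$
\mathcal E_K(u)=\sum_{x=0}^{K-1}\sum_{r\ge1}J(r)(u_{x+r}-u_x)^2 .
$$
Let $G$ be the $K\times K$ circulant matrix with $G(0)=\log K$ and $G(r)=-\log|1-e^{2\pi ir/K}|$ for $r\not\equiv0$. Its rows sum to zero.

**Lemma 2.1.** *For $K\ge4$ we have $\mathcal E_K(u)=(\nabla u,G\nabla u)$. In particular, $p(S)=e^{-\mathcal E_L(h)}$.*

*Proof.* For $r\not\equiv0$, Euler's product for the sine gives
$$
G(r+1)-2G(r)+G(r-1)=\sum_{m\in\mathbb Z}J(|r+mK|).
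$$
Two summations by parts give the first identity. The second follows from $(\mathbf 1_S,G\mathbf 1_S)=-\log p(S)$. ∎

The appendix shows that for every $n>0$, uniformly in $l\ne0$ and $r\ge1$,
$$
\mathbb E\hat h_l=0,\qquad \mathbb E|\hat h_l|^4\le C,\qquad \mathbb P(|h_{x+r}-h_x|>t)\le Ce^{-ct^2/\log^2(2r)}. \tag{2.1}
$$

Our main tool is the following.

**Proposition 2.2.** *Under Assumption 1, $(e^{2\pi i\hat h_0},\hat h_1,\hat h_2,\dots)$ converges in finite-dimensional distributions to a sequence $(\Theta,H_1,H_2,\dots)$ of independent variables. Here $\Theta$ is uniform on $\mathbb T$, and $H_l$ is complex Gaussian with variance $1/(4\pi^2nl)$.*

We will use it through a family of Laplace transforms. For an integer $T\ge1$, put
$$
\theta_l=\frac{2\pi|l|}T,\qquad \gamma_0=2\pi nT,\qquad \gamma_l=\gamma_0\,\theta_l(\coth\theta_l-1).
$$
Expressions in $\theta_l$ are extended by continuity at $l=0$. For real $\zeta$ with $\sum_l|\hat\zeta_l|^2/\gamma_l<\infty$, define
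$$
\Lambda_L(\zeta)=\frac1{Z_{L,N}}\sum_h\exp\Big(-n\mathcal E_L(h)-\frac12\sum_{l\in\mathbb Z}\gamma_l|\hat h_l|^2+\langle\zeta,h\rangle\Big). \tag{2.2}
$$
The sum is over all height functions, including their integer translates.

**Lemma 2.3.** *Suppose that $(e^{2\pi i\hat h_0},\hat h_1,\dots)$ converges in law to $(\Theta,H_1,\dots)$, where $\Theta$ is uniform and independent of $(H_l)$. Put $H_{-l}=\overline{H_l}$. Then*
$$
\Lambda_L(\zeta)\to\Lambda(\zeta):=\frac{e^{\hat\zeta_0^2/(2\gamma_0)}}{\sqrt{nT}}\;\mathbb E\exp\sum_{l\ne0}\Big(-\frac{\gamma_l}2|H_l|^2+\hat\zeta_l\overline{H_l}\Big). \tag{2.3}
$$

*Proof.* Summing over integer translates writes $\Lambda_L(\zeta)$ as the $\mathbb P$-expectation of a product of two factors. The first is a continuous $1$-periodic function of $\hat h_0$, whose mean is the prefactor in (2.3). The second is the exponential of the terms with $l\neq0$. Its exponent is bounded above by $\sum|\hat\zeta_l|^2/(2\gamma_l)$. By (2.1), the tail of that series is small in $L^1$, uniformly in $L$. ∎

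## 3. Doubling the circle

**Proposition 3.1.** *Under Assumption 1, $Z_{2L,2N}/Z_{L,N}^2\to n^{-1/2}$.*

We realize the gas as the boundary of a planar model and compare two copies of that model with its double cover. The comparison uses cluster swapping [Sh]. The link between double covers and winding sign clusters is due to Lupu [Lu] for the Gaussian free field.

### 3.1. A planar model

Let $m$ be a multiple of $T$. Take the square grid of mesh $1/m$ on the cylinder $(\mathbb R/L\mathbb Z)\times[0,L/T]$, without the horizontal edges of its two boundary rows. Merge the bottom vertices in $[x,x+1)$ into a single vertex $x$.

Fix a smooth real function $\psi$ on $\mathbb R/\mathbb Z$. Consider fields $u$ which equal a height function $h$ on the bottom and equal $\psi(t/L)$ at the top vertex of abscissa $t$. Give them the weight $\exp(-\pi n\sum_{vv'}(u_v-u_{v'})^2)$. Let $Y_{L,T}(\psi)$ be the total weight, summed over $h$ and integrated over the interior values.

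The interior integral equals $\mathcal N_L e^{-\pi n\mathcal D(h,\psi)}$. Here $\mathcal N_L$ is its value for zero boundary data, and $\mathcal D$ is the energy of the discrete harmonic extension.

Let $\mathcal D_\infty(h)$ be the corresponding energy on the half-infinite cylinder. Separation of variables shows that, as $m\to\infty$,
$$
\mathcal D-\mathcal D_\infty\to T\sum_l\theta_l\Big((\coth\theta_l-1)|\hat h_l|^2-\frac{2\operatorname{Re}\hat h_l\overline{\hat\psi_l}}{\sinh\theta_l}+\coth\theta_l\,|\hat\psi_l|^2\Big).
$$
The form $\mathcal D_\infty$ couples boundary points at lattice distance $r$ through the hitting distribution of simple random walk started one step above a line. This distribution is asymptotic to $1/(\pi r^2)$ [Sp]. Moreover,
$$
\int_0^1\!\!\int_0^1\frac{ds\,dt}{(r+s-t)^2}=J(r)\quad(r\ge2),\qquad \sum_x(\nabla h_x)^2=L\rho(1-\rho).
$$
Hence $\pi\mathcal D_\infty(h)=a_mL+\mathcal E_L(h)+o(1)$, where $a_m$ depends only on $m$ and $\rho$. With $\hat\zeta_l=\gamma_0\theta_l\hat\psi_l/\sinh\theta_l$, we obtain
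$$
\lim_{m\to\infty}\frac{Y_{L,T}(\psi)}{\mathcal N_Le^{-na_mL}Z_{L,N}}=\Lambda_L(\zeta)\exp\Big(-\frac{\gamma_0}2\sum_l\theta_l\coth\theta_l\,|\hat\psi_l|^2\Big). \tag{3.1}
$$

We have $4\pi^2n|l|=\gamma_0\theta_l$. By Proposition 2.2 and Lemma 2.3, the right side of (3.1) therefore converges, as $L\to\infty$, to
$$
\frac1{\sqrt{nT}}\prod_{l\ge1}\tanh\theta_l\;\exp\Big(-\frac{\gamma_0}2\sum_l\theta_l\tanh\theta_l\,|\hat\psi_l|^2\Big).
$$
For fixed $\psi$, the last exponent is $O(1/T)$. Jacobi's product formula and Poisson summation give
$$
\prod_{l\ge1}\tanh\theta_l=\sum_{j\in\mathbb Z}(-1)^je^{-4\pi j^2/T}\sim\sqrt T\,e^{-\pi T/16}.
$$

In the rest of this section, limits are taken in the order $m\to\infty$, $L\to\infty$, $T\to\infty$. We have shown that, for every fixed $\psi$,
$$
Y_{L,T}(\psi)\sim\mathcal N_Le^{-na_mL}\,Z_{L,N}\,n^{-1/2}e^{-\pi T/16}. \tag{3.2}
$$
Adding a constant to $\zeta$ in (2.3) shows that, after the first two limits, $\hat h_0$ is Gaussian with mean $\hat\psi_0$ and variance $1/\gamma_0$. Thus, in the planar model,
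$$
\hat h_0\to\hat\psi_0\quad\text{in probability.} \tag{3.3}
$$

The model with parameters $(2L,2N,2T)$ has the same height $L/T$. Diagonalizing in the vertical direction gives
$$
\frac{\mathcal N_{2L}}{\mathcal N_L^2}=\prod_{1\le j<mL/T}\tanh\frac{mL\omega_j}2,\qquad \sinh\frac{\omega_j}2=\sin\frac{\pi jT}{2mL}.
$$
Since $mL\omega_j\ge cjT$, this ratio tends to one.

### 3.2. Proof of Proposition 3.1

Choose smooth $\psi_1,\psi_2\ge0$ which are positive exactly on two open arcs $I_1,I_2$ with disjoint closures in $(0,1)$. We regard these arcs as parts of the top boundary.

For signs $\sigma_1,\sigma_2$, let $\mathbf Y^{\sigma_1\sigma_2}$ be the partition function of two independent fields $u,u'$ with top data $\sigma_1\psi_1+\sigma_2\psi_2$ and its negative. Let $\mathbf Y^{\rm tw}$ be the partition function of one field on the double cover, with top data $\psi_1+\psi_2$ on the first sheet and its negative on the second. By (3.2),
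$$
\frac{\mathbf Y^{\sigma_1\sigma_2}}{\mathbf Y^{++}}\to1,\qquad \frac{\mathbf Y^{\rm tw}}{\mathbf Y^{++}}\sim\sqrt n\,\frac{Z_{2L,2N}}{Z_{L,N}^2}. \tag{3.4}
$$
We must show that the second ratio tends to one.

Represent the constraint $\nabla h_x+\rho\in[0,1]$ by an edge between consecutive bottom vertices. The graph remains planar. Put $D=u-u'$, and fix $u+u'$ and $|D|$. The remaining variables are the signs of $D$ at vertices where $D\ne0$. They are prescribed on $I_1$ and $I_2$.

Every edge potential is convex. Hence the joint weight of an edge $vv'$ in the two copies is $F(|D_v-D_{v'}|)$, with $F$ nonincreasing. Write this weight as
$$
F(|D_v|+|D_{v'}|)+\Big[F\big(\big||D_v|-|D_{v'}|\big|\big)-F(|D_v|+|D_{v'}|)\Big]\mathbf 1_{\{\text{the signs agree}\}}.
$$
Expand the product over edges, and call an edge *open* if the second term is chosen. The signs are then constant on open clusters.

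On the double cover, let $u,u'$ be the restrictions to the two sheets. The same expansion holds, except that an open edge crossing the line $t=0$ forces opposite signs.

Let $\mathbf P^{\sigma_1\sigma_2}$ be the joint law of the fields and the open edges. Counting sign assignments gives
$$
\mathbf P^{++}(I_1\not\leftrightarrow I_2)=\mathbf Y^{-+}/\mathbf Y^{++}\to1 .
$$
Flipping all signs connected to $I_1$ maps $\mathbf P^{++}(\cdot\mid I_1\not\leftrightarrow I_2)$ to $\mathbf P^{-+}$. If $I_1$ is not connected to the bottom, this flip leaves $h$ unchanged. Therefore
$$
\mathbf P^{++}(I_1\not\leftrightarrow\text{bottom})\le\mathbf P^{++}(I_1\leftrightarrow I_2)+\mathbf P^{++}\Big(\hat h_0\le\int\psi_2\Big)+\mathbf P^{-+}\Big(\hat h_0>\int\psi_2\Big).
$$
The right side tends to zero by (3.3). The same argument applies to $I_2$.

With high probability, then, both arcs are connected to the bottom but not to each other. On this event the union of the open edges and the two arcs contains no noncontractible cycle. Indeed, such a cycle would meet both paths to the bottom and would connect the arcs.

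It follows that every cycle crosses $t=0$ an even number of times, and every component contains at most one arc. The number of admissible sign assignments is then the same for $\mathbf Y^{\rm tw}$ as for $\mathbf Y^{++}$. For any other edge configuration, it is either the same or zero. Thus $\mathbf Y^{\rm tw}/\mathbf Y^{++}\to1$, and (3.4) completes the proof. ∎

## 4. Proof of Theorem 1.2

Fix a rational $\rho$, and let $L<L'$ be multiples of its denominator. By (2.1), the height functions with $h_0=0$ and $\max|h|\le\log^2L$ carry at least half of $Z_{L,\rho L}$ when $L$ is large.

Concatenate $j=\lfloor L'/L\rfloor$ such functions and fill the remaining sites with $\lfloor\rho x\rfloor-\rho x$. The terms of $\mathcal E_{L'}$ not contained in one of the $j$ blocks sum to at most $C(j\log L+L)\log^4L$. Consequently,
$$
\liminf_{L'\to\infty}\frac{\log Z_{L',\rho L'}}{L'}\ge\frac{\log Z_{L,\rho L}-C\log^5L}{L}.
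$$
Since also $Z_{L,N}\le2^L$, the limit $f_n(\rho)$ exists and is finite.

Now put
$$
F(L,N)=\log Z_{L,N}-\tfrac12\log n,\qquad e(L,N)=F(2L,2N)-2F(L,N).
$$
Proposition 3.1 says that $e\to0$ along every sequence satisfying Assumption 1. Hence $\sup_{j\ge0}|e(2^jL,2^jN)|\to0$, and
$$
Lf_n(N/L)-F(L,N)=\sum_{j\ge0}2^{-j-1}e(2^jL,2^jN)\longrightarrow0. \qquad ∎
$$

## 5. Proof of Proposition 2.2

By (2.1), we may pass to a subsequence along which $(e^{2\pi i\hat h_0},\hat h_1,\dots)$ converges in law to some $(\Theta,H_1,\dots)$. The $H_l$ are centered and have bounded fourth moments. The next two propositions identify the limit.

**Proposition 5.1.** *Under Assumption 1:*

(a) *$\Theta$ is uniform and independent of $(H_l)$.*

(b) *If $\mathbb E|H_l|^2\le1/(4\pi^2nl)$ for all $l\ge1$, then the $H_l$, $l\geq1$, are independent complex Gaussians with exactly these variances.*

**Proposition 5.2.** *If $\Theta$ is uniform and independent of $(H_l)$, then $\mathbb E|H_l|^2\le1/(4\pi^2nl)$ for all $l\geq1$.*

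### 5.1. Proof of Proposition 5.2

Height functions form a distributive lattice under pointwise maximum and minimum. The weights in (2.2) are log-supermodular on it. Indeed, up to constant factors and linear tilts, they are limits of the weights $e^{-\pi n\mathcal D(h,0)}$, and a Schur complement of a graph Laplacian has nonpositive off-diagonal entries.

By the FKG inequality, $\operatorname{Cov}(h_x,h_y)\ge0$ under these weights. Integrating this inequality against $(f(s)-f(t))^2$ gives, for every real trigonometric polynomial $f$,
$$
\operatorname{Var}\langle f,h\rangle\le\operatorname{Cov}\big(\langle f^2,h\rangle,\langle1,h\rangle\big).
$$
Pointwise convergence of Laplace transforms implies convergence of their derivatives. Lemma 2.3 therefore yields
$$
\partial_f^2\log\Lambda\le\partial_{f^2}\partial_1\log\Lambda=\|f\|_2^2/\gamma_0 .
$$
Thus $\Lambda(\zeta)e^{-\|\zeta\|_2^2/(2\gamma_0)}$ is log-concave on trigonometric polynomials.

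Let $\mathcal V$ be the space of real trigonometric polynomials with frequencies $0<|l|\le l_0$. Let $\gamma$ be the Fourier multiplier $(\gamma_l)$, so that $0<\gamma<\gamma_0$ on $\mathcal V$. For $f\in\mathcal V$, Gaussian integration gives
$$
\mathcal L(f):=\mathbb E\exp\Big(\sum_l\hat f_l\overline{H_l}-\frac12\sum_{|l|>l_0}\gamma_l|H_l|^2\Big)=C\int_{\mathcal V}\Lambda(\zeta)e^{-\frac12\langle\zeta-f,\gamma^{-1}(\zeta-f)\rangle}d\zeta .
$$
The quadratic form
$$
\langle\zeta-f,\gamma^{-1}(\zeta-f)\rangle+\langle f,(\gamma_0-\gamma)^{-1}f\rangle-\|\zeta\|_2^2/\gamma_0
$$
is nonnegative by Cauchy–Schwarz, hence convex. Prékopa's theorem on marginals now shows that $\mathcal L(f)e^{-\frac12\langle f,(\gamma_0-\gamma)^{-1}f\rangle}$ is log-concave.

Take its logarithmic Hessian at zero and let $l_0\to\infty$. This gives $\mathbb E|H_l|^2\le(\gamma_0-\gamma_l)^{-1}$. Finally, $\gamma_0-\gamma_l\to4\pi^2nl$ as $T\to\infty$. ∎

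### 5.2. Determinantal ensembles in a logarithmically correlated potential

Let $\omega=e^{2\pi i/K}$. By Lemma 2.1, the nonzero eigenvalues of $G$ are
$$
G_l=\sum_{r\ge1}J(r)\frac{|1-\omega^{rl}|^2}{|1-\omega^l|^2},\qquad 1\le l<K .
$$
They satisfy
$$
G_l\ge cK/l,\qquad G_l\sim K/(2l)\quad\text{for fixed }l. \tag{5.1}
$$
Let $W$ be a centered Gaussian vector with covariance $G$, viewed as a function on the $K$-th roots of unity.

For a positive measure $\mu$ on $\mathbb T$ with $s$ atoms and $0<k<s$, let $\mathsf P_{\mu,k}$ be the law proportional to
$$
\prod_{a<b}|z_a-z_b|^2\prod_{a=1}^k\mu(dz_a).
$$
Write $\mathsf E$ for its expectation. For $|w|<1$, put
$$
\chi_w(z)=\frac{z-w}{1-\bar wz},\qquad \tau(w)=\operatorname{Var}_{\mathsf P_{\mu,k}}\sum_a\chi_w(z_a).
$$

The next proposition turns a very weak lower bound on local fluctuations into the macroscopic fluctuations of the circular unitary ensemble.

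**Proposition 5.3.** *Let $K\to\infty$ and $\mu=e^{a_KW}\mu_0$, where $\mu_0$ is supported on the $K$-th roots of unity, $(\mu_0,k)$ is independent of $W$, and the real numbers $a_K$ have a nonzero limit. Suppose that $\min(k,s-k)\to\infty$ in probability. Suppose also that, for some $r_*$ with $K^{-1}\le1-r_*\le K^{-1/2}$,*
$$
\sup_{z\in\mathbb T}\mathbb P\Big(\tau(r_*z)<e^{-(\log K)^{1/4}}\Big)\to0. \tag{5.2}
$$
*Then, for every real trigonometric polynomial $f$ and every integer $m\ne0$,*
$$
\mathsf E\,e^{i(\sum f(z_a)-\mathsf E\sum f(z_a))}\to e^{-\frac12\sum_l|l||\hat f_l|^2},\qquad \mathsf E\prod_az_a^me^{if(z_a)}\to0 \tag{5.3}
$$
*in probability. The same holds for a convergent sequence of polynomials $f$ of bounded degree.*

*Proof.* By conditioning on a likely event independent of $W$, we may assume that $k$ and $s-k$ exceed a deterministic sequence tending to infinity.

We use standard facts about orthogonal polynomials on the circle [Si]. Let $\Phi_j$ and $\varphi_j$ be the monic and orthonormal polynomials of $\mu$. Put $c_j=\Phi_j(0)$ and $\Phi_j^*(z)=z^j\overline{\Phi_j(1/\bar z)}$, and define $\varphi_j^*$ likewise. Then $|c_j|\le1$ and
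$$
\Phi_{j+1}=z\Phi_j+c_{j+1}\Phi_j^*,\qquad \|\Phi_{j+1}\|^2=(1-|c_{j+1}|^2)\|\Phi_j\|^2. \tag{5.4}
$$
The process $\mathsf P_{\mu,k}$ is determinantal. Its kernel is that of $P_k$, where $P_j$ denotes the projection in $L^2(\mu)$ onto polynomials of degree less than $j$. We first prove that $c_{k+j}\to0$ for every fixed $j\in\mathbb Z$.

*Step 1: superharmonicity.* The determinantal variance formula reads
$$
\tau(w)=\frac12\iint|\chi_w(z)-\chi_w(z')|^2\,|P_k(z,z')|^2\,d\mu(z)\,d\mu(z').
$$
Let $v=(\varphi_k,\varphi_k^*)^{\mathsf T}$. By the Christoffel–Darboux formula, $|z-z'||P_k(z,z')|=|\det(v(z),v(z'))|$. Also,
$$
|\chi_w(z)-\chi_w(z')|^2=|\chi_w'(z)||\chi_w'(z')||z-z'|^2. \tag{5.5}
$$
It follows that
$$
\tau(w)=\det\Sigma(w),\qquad \Sigma(w)=\int\frac{1-|w|^2}{|z-w|^2}\,v(z)v(z)^*\,d\mu(z).
$$
In particular, $\tau(0)=1-|c_k|^2$. (The function $-\log\tau$ resembles the entropy function of [BeD].)

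The matrix $\Sigma$ is harmonic and positive definite. At $w=0$, the matrix $Q=\Sigma^{-1/2}(\bar\partial\Sigma)\Sigma^{-1/2}$ represents the compression of multiplication by $z$ to the span of $\varphi_k,\varphi_k^*$. By (5.4),
$$
\|Q\|_{\rm HS}\ge\big|\langle z\varphi_k,\varphi_k^*\rangle_\mu\big|=|c_{k+1}|.
$$
Since $|\operatorname{tr}Q|^2\le2\|Q\|_{\rm HS}^2$, for $0<\delta\le\frac14$ we get, at $w=0$,
$$
\partial\bar\partial\tau^\delta=\delta\tau^\delta\big(\delta|\operatorname{tr}Q|^2-\|Q\|_{\rm HS}^2\big)\le-\frac\delta2\tau^\delta|c_{k+1}|^2 .
$$

By (5.5), $\chi_w$ maps $\mathsf P_{\mu,k}$ to $\mathsf P_{\mu^w,k}$, where $\mu^w$ is the image of $|\chi_w'|^{1-k}\mu$. Write $c_j^w$ for the coefficients of $\mu^w$. Applying the preceding identities to $\mu^w$ gives
$$
\tau(w)=1-|c_k^w|^2,\qquad -(1-|w|^2)^2\,\partial\bar\partial\tau^\delta(w)\ge\frac\delta2\tau^\delta(w)|c_{k+1}^w|^2. \tag{5.6}
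$$

*Step 2: Gaussian integration by parts.* Replace $\mu$ by $e^{tz+\bar t\bar z}\mu$. Differentiating the orthogonality relations gives $\partial_t\Phi_j=-P_j(z\Phi_j)$ and $\partial_{\bar t}\Phi_j=-P_j(\bar z\Phi_j)$. Evaluation at zero yields the Schur flow equations (compare [Go]):
$$
\partial_tc_j=(1-|c_j|^2)c_{j+1},\qquad \partial_{\bar t}c_j=-(1-|c_j|^2)c_{j-1}.
$$
Consequently,
$$
\partial_{\bar t}(c_{j+1}\bar c_j)=|c_{j+1}|^2-|c_j|^2 .
$$

For $\mu^w$, this deformation amounts to adding $(t\chi_w+\bar t\,\overline{\chi_w})/a_K$ to $W$. Additive constants do not affect the coefficients $c_j^w$. For $1\le l<K$, the discrete Fourier coefficients of $\chi_w$ are
$$
\frac{(1-|w|^2)\bar w^{\,l-1}}{1-\bar w^K}.
$$
By (5.1), the real and imaginary parts of $\chi_w$, modulo constants, have Cameron–Martin norms bounded uniformly for $|w|\le r_*$. Gaussian integration by parts, conditionally on $(\mu_0,k)$, therefore gives
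$$
\Big|\mathbb E|c_{k+j+1}^w|^2-\mathbb E|c_{k+j}^w|^2\Big|\le C\Big(\mathbb E|c_{k+j}^wc_{k+j+1}^w|^2\Big)^{1/2}. \tag{5.7}
$$
In particular, if one of two neighboring coefficients is small in mean square, so is the other.

*Step 3: the coefficients vanish.* Let $\mathbb E_r$ denote expectation combined with averaging over $|w|=r$, and take $\delta=(\log K)^{-1/2}$. By (5.2), $\mathbb E_{r_*}\tau^\delta\to1$. Superharmonicity then gives $\mathbb E_r\tau^\delta\to1$ uniformly for $r\le r_*$.

Green's formula in the disc of radius $r_*$, together with (5.6), gives
$$
1\ge c\delta\int_{1/2}^{1-2(1-r_*)}\mathbb E_r\big[\tau^\delta|c_{k+1}^w|^2\big]\,\frac{dr}{1-r}.
$$
Since $\delta\log K\to\infty$, there are radii $r=r_K\le r_*$ for which the expectation in the integrand tends to zero. At these radii $\mathbb E_r|c_{k+1}^w|^2\to0$. By (5.7), $\mathbb E_r|c_k^w|^2\to0$, that is, $\mathbb E_r\tau\to1$.

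The function $\tau^{1/4}$ is superharmonic and at most one, so $\tau(0)\to1$ in probability. Thus $c_k\to0$. Repeated use of (5.7) at $w=0$ gives $c_{k+j}\to0$ for every fixed $j$.

*Step 4: proof of (5.3).* By passing to subsequences, we may assume that these convergences hold almost surely.

The first assertion follows by the argument of Breuer and Duits [BrD]. A cumulant of order $d\ge2$ of $\sum f(z_a)$ is a fixed linear combination of differences [So]
$$
\operatorname{Tr}(f^{d_1}P\cdots f^{d_r}P)-\operatorname{Tr}(f^dP),\qquad d_1+\dots+d_r=d,
$$
where $P$ is the projection defining the process. In the CMV basis [Si], we may take $P$ to project onto the first $k$ coordinates, and multiplication by $f$ is a band matrix.

Each difference involves only entries within a bounded distance of $(k,k)$. These entries are continuous functions of finitely many $c_{k+j}$. The cumulants therefore have the same limits as for Lebesgue measure, that is, as for the circular unitary ensemble. Those limits are $\sum|l||\hat f_l|^2$ for $d=2$ and zero for $d>2$.

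For the second assertion, assume $m\ge1$ by conjugation. The expectation is the determinant of the contraction $P_kz^me^{if}P_k$ on the range of $P_k$. Its modulus is at most the least singular value of this operator.

Write $f=f_++f_-$, where $f_-$ contains the negative frequencies. By (5.4), $\|z\varphi_j-\varphi_{j+1}\|\le2|c_{j+1}|$. Hence $z^l\varphi_{k-1}-\varphi_{k-1+l}\to0$ in norm for each fixed $l\in\mathbb Z$.

It follows that $y=e^{-if_-}\varphi_{k-1}$ has norm bounded below and distance $o(1)$ from the range of $P_k$. On the other hand,
$$
P_kz^me^{if}y=P_kz^me^{if_+}\varphi_{k-1}\to0 .
$$
Thus the least singular value tends to zero. ∎

### 5.3. Proof of Proposition 5.1

By Assumption 1, there are integers $\lambda\ge1$ and $0\le\nu\le\lambda$ such that $\kappa_0=\nu-\lambda\rho_0$ satisfies
$$
0<|\kappa_0|<1,\qquad n\kappa_0^2<1 .
$$
Indeed, we can arrange $|\kappa_0|=1/q$ in the rational case and $|\kappa_0|$ arbitrarily small otherwise. Put $\kappa=\nu-\lambda\rho$ and $\varepsilon=\kappa^{-2}-n$. Then $\varepsilon$ has a positive limit. This is the only place where we use $n<q^2$.

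Set
$$
A=\lceil\log^2L\rceil,\qquad M=A^5,\qquad \ell=A^7,\qquad B=2\Big\lfloor\frac L{4M+\lambda}\Big\rfloor,\qquad K=L-\frac{\lambda B}2 .
$$
Thus $0\le K-2BM<4M+\lambda$.

Let $\mathcal G=\{\max|h|\le A\}$ and $\mathcal G'=\{\max|h|\le A/2\}$. By (2.1), the complement of $\mathcal G'$ has probability at most $e^{-c\log^2L}$ for large $L$. We condition $\mathbb P$ on $\mathcal G$, which does not change the limit.

*Step 1: cutting out short words.* Independently of $S$ and of one another, choose:

- uniform integers $\sigma_b\in[2bM,(2b+1)M)$ for $0\le b<B$, which we call *slots*;
- a uniform vector $\eta\in\{0,1\}^B$ with $\sum_b\eta_b=B/2$.

Put $x(j)=j+\lambda\sum_{\sigma_b<j}\eta_b$. The cells $[x(j),x(j+1))$, $0\le j<K$, partition $[0,L)$. We extend them periodically.

The first letters of the cells, read in the word $\mathbf 1_S$, form the *skeleton*. If $\eta_b=1$, let $\mathsf w_b$ consist of the other $\lambda$ letters of cell $\sigma_b$. If $\eta_b=0$, choose $\mathsf w_b$ independently and uniformly in $\{0,1\}^\lambda$. Given the slots, the skeleton and the words, $\eta$ determines $S$. Its conditional law is proportional to $\mathbf 1_{\mathcal G}\,p(S)^n$, because all auxiliary probabilities are constant.

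Let $g_j=h_{x(j)}$ and $d=\nabla g$. Grouping the terms of $\mathcal E_L(h)$ by cells gives
$$
n\mathcal E_L(h)=n(d,Gd)+\sum_{j=0}^{K-1}\sum_{r\ge0}R_{j,r},
$$
where
$$
R_{j,r}=n\sum_{\substack{x\in\text{cell }j,\ y\in\text{cell }j+r\\x<y}}J(y-x)(h_y-h_x)^2-nJ(r)(g_{j+r}-g_j)^2 .
$$
The last term is omitted when $r=0$.

Say that the bond $(j,r)$ *covers* the slots in $[j,j+r]$ modulo $K$. The term $R_{j,r}$ depends on $\eta$ only through the covered slots. If $r<M$, there is at most one. If $r\ge M$, then $y-x=r(1+O(1/M))$ in the sum above, so on $\mathcal G$,
$$
|R_{j,r}|\le\alpha_{j,r}:=\frac{CA^2}{r^2}\Big(\frac1M+\mathbf 1_{\{j\text{ or }j+r\text{ is a slot}\}}\Big).
$$

*Step 2: a conditional determinantal process.* We remove the long bonds by an Edwards–Sokal construction [ES]. Independently mark each bond with $r\ge M$, with probability $1-e^{R_{j,r}-\alpha_{j,r}}$. An unmarked bond then contributes the factor $e^{-\alpha_{j,r}}$, which does not depend on $\eta$.

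Given all previous variables, the probability that a specified slot is covered by a marked bond is at most
$$
C\sum_{r\ge M}\frac{A^2}{r^2}\,\frac{\min(r,K)}M\le\frac{CA^2\log L}M. \tag{5.8}
$$
Call a slot *free* if no marked bond covers it and its word has exactly $\nu$ ones. Changing $\eta_b$ from $0$ to $1$ at a free slot adds $\kappa$ to $d_{\sigma_b}$.

Next, take $W$ independent of everything else and introduce the Hubbard–Stratonovich field
$$
\xi=2\varepsilon Gd+\sqrt{2\varepsilon}\,W .
$$
As a function of $d$, its conditional density is proportional to $e^{(\xi,d)-\varepsilon(d,Gd)}$.

Let $\mathcal F$ be generated by the slots, the skeleton, the words, the marks, $\xi$, and the values of $\eta$ at nonfree slots. The number $k$ of occupied free slots is $\mathcal F$-measurable. Given $\mathcal F$, the law of the occupied free slots is proportional to $\mathbf 1_{\mathcal G}$ times
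$$
\exp\Big(-\kappa^{-2}(d,Gd)+(\xi,d)-\sum_j\sum_{r<M}R_{j,r}\Big). \tag{5.9}
$$
Place slot $b$ at $z_b=\omega^{\sigma_b}$. The interaction of two occupied free slots in (5.9) is exactly $|z_b-z_{b'}|^2$, and every other term involves at most one slot. Hence (5.9) defines an ensemble $\mathsf P=\mathsf P_{\mu,k}$ with
$$
\mu=e^{\kappa\sqrt{2\varepsilon}\,W}\mu_0,\qquad (\mu_0,k)\text{ independent of }W .
$$

The restriction to $\mathcal G$ can be dropped. By [AOR], a determinantal measure on the $k$-subsets of an $s$-element set admits a reversible chain that exchanges one element at a time and has spectral gap at least $1/(2ks)$. One exchange cannot lead from $\mathcal G'$ to $\mathcal G^c$. The Poincaré inequality for $\mathbf 1_{\mathcal G}$ therefore gives
$$
\mathsf P(\mathcal G^c)\le2L^2\,\mathsf P\big((\mathcal G')^c\mid\mathcal G\big).
$$
The right side has expectation $O(L^2e^{-c\log^2L})$. Thus the total variation distance between $\mathsf P$ and the true conditional law tends to zero in probability.

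*Step 3: the hypotheses of Proposition 5.3.* Take $r_*=1-\ell/K$ and fix $z\in\mathbb T$. Choose a deterministic set of $A^2$ cyclically consecutive indices $b$ whose slots lie within distance $C\ell/K$ of $z$. All estimates below are uniform in $z$.

On $\mathcal G$, every stretch of $CA$ letters contains a factor of length $\lambda$ with $\nu$ ones. To see this, note that $h_{x+\lambda}-h_x$ lies in $\kappa+\mathbb Z$ and changes by at most one when $x$ increases by one. If it never equals $\kappa$, it stays at least $\kappa+1$ or at most $\kappa-1$. For large $C$, either alternative contradicts $\max|h|\le A$.

Given $(S,\eta)$, the words $\mathsf w_b$ are therefore independent, and each has $\nu$ ones with probability at least $c/A$. With high probability, at least a third of the chosen slots are occupied and at least a third are empty. By (5.8), with high probability none is covered by a marked bond. Hence they include at least $cA$ occupied free slots and $cA$ empty free slots. In particular, $\min(k,s-k)\to\infty$ in probability.

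Let $x_0=x(\sigma_b)$ for the first chosen slot. This position is independent of $S$. By (2.1) and a union bound, with high probability
$$
|h_x-h_{x_0}|\le\log^2(\ell+|x-x_0|)\quad\text{for all }x .
$$
The differences of $W$ between chosen slots have variance $O(\log\ell)$. With high probability, they are all at most $\log^2\ell$ in modulus.

On these events, exchange an occupied and an empty free slot among those chosen. If $e$ is the resulting change in $d$, the logarithm of (5.9) changes by
$$
-n\,\Delta\mathcal E_K(g)-\varepsilon(e,Ge)+\sqrt{2\varepsilon}\,(W,e)-\Delta\sum_j\sum_{r<M}R_{j,r}.
$$
We bound the terms separately.

- At most $C\min(r,\ell)$ increments $g_{j+r}-g_j$ change, each by $\pm\kappa$. The first term is therefore $O(\log^3\ell)$.
- The second and third terms are $O(\log^2\ell)$.
- In the last term, $O(r+1)$ bonds of length $r$ are affected. Each is $O((r+1)^{-3}\log^4\ell)$, except for $O(1)$ bonds with a slot as an endpoint, which are $O((r+1)^{-2}\log^4\ell)$.

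The total change is $O(\log^4\ell)$.

Thus, with high probability over $\mathcal F$, configurations admitting an exchange of this cost among the chosen slots have $\mathsf P$-probability at least $\frac12$. Some fixed ordered pair of slots accounts for probability at least $1/(2A^4)$. By (5.5), exchanging that pair changes $\sum_a\chi_{r_*z}(z_a)$ by at least $c/\ell$ in modulus. Pairing each such configuration with its image gives
$$
\tau(r_*z)\ge cA^{-4}\ell^{-2}e^{-C\log^4\ell}.
$$
Since $\log\ell=O(\log\log L)$, condition (5.2) holds. We may therefore use (5.3) conditionally on $\mathcal F$.

*Step 4: proof of (a).* Put $\tilde g_l=K^{-1}\sum_jg_j\omega^{-jl}$ and $X_l=\sum_jd_j\omega^{-jl}$. We removed $O(L/M)$ letters, and $|x(j)/L-j/K|\le C/M$. Hence, for fixed $l$,
$$
\tilde g_l=\hat h_l+O(A/M),\qquad X_l=K(\omega^l-1)\tilde g_l=2\pi il\,\hat h_l+o(1). \tag{5.10}
$$
Up to $\mathcal F$-measurable additive terms,
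$$
X_l=\kappa\sum_az_a^{-l},\qquad \tilde g_0=-\frac1K\sum_j j\,d_j=-\frac\kappa K\sum_{b\text{ free}}\eta_b\sigma_b. \tag{5.11}
$$

Let $f$ be a real trigonometric polynomial with mean zero, and let $m\ne0$ be an integer. It suffices to show that
$$
\mathcal I:=\mathbb E\,e^{i\langle f,h\rangle+2\pi im\hat h_0}\to0 .
$$
The function $h_{x-1}-\rho$ is a height function of $S+1$. Translation invariance of the unconditioned gas therefore gives
$$
|1-e^{2\pi im\rho}|\,|\mathcal I|\le CA/L .
$$
This settles the case $\operatorname{dist}(m\rho,\mathbb Z)>L^{-1/2}$.

Along the remaining indices, $m\kappa=m'+O(L^{-1/2})$ for a fixed nonzero integer $m'$. Since $|\tilde g_0|\le A$, equations (5.10) and (5.11) give
$$
e^{2\pi im\hat h_0}=e^{2\pi im'\tilde g_0/\kappa}+o(1)=\vartheta\prod_az_a^{-m'}+o(1),
$$
where $\vartheta$ is $\mathcal F$-measurable and has modulus one. Likewise, $\langle f,h\rangle$ is a trigonometric linear statistic of the $z_a$, up to an $\mathcal F$-measurable term and an error $o(1)$. The second limit in (5.3) proves $\mathcal I\to0$.

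*Step 5: proof of (b).* For fixed $l\ge1$, the field $\xi$ determines
$$
\frac1{2\varepsilon G_l}\sum_j\xi_j\omega^{-jl}=X_l+V_l .
$$
The $V_l$ are independent complex Gaussians, independent of $X$. By (5.1), $\mathbb E|V_l|^2=K/(2\varepsilon G_l)\sim l/\varepsilon$.

Since $n+\varepsilon=\kappa^{-2}$, we have
$$
\kappa^2(nX_l-\varepsilon V_l)=X_l-\varepsilon\kappa^2(X_l+V_l).
$$
The last term is $\mathcal F$-measurable. Apply the first limit in (5.3), pass to a further subsequence, and keep the same letters for the limits. We obtain
$$
\kappa^2(nX_l-\varepsilon V_l)=\Gamma_l+U_l,\qquad l\ge1 .
$$
Here the $\Gamma_l$ are independent complex Gaussians of variance $\kappa^2l$, and the sequence $U$ is independent of $\Gamma$.

The hypothesis of (b) and (5.10) give $\mathbb E|X_l|^2\le l/n$. Therefore
$$
\kappa^2l+\mathbb E|U_l|^2=\kappa^4\big(n^2\mathbb E|X_l|^2+\varepsilon l\big)\le\kappa^2l .
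$$
Thus $U=0$. Since $X$ and $V$ are independent, division of characteristic functions shows that the $X_l$ are independent complex Gaussians of variance $l/n$. As $X_l=2\pi ilH_l$, this proves (b), and with it Proposition 2.2. ∎

## Appendix A. Concentration estimates

We use the discrete Prékopa–Leindler inequality of Klartag and Lehec [KL], in the multidimensional form of [HKS]. If $F_1,\dots,F_4:\mathbb Z^d\to[0,\infty)$ satisfy
$$
F_1(y)F_2(y')\le F_3\big(\lfloor\tfrac{y+y'}2\rfloor\big)F_4\big(\lceil\tfrac{y+y'}2\rceil\big)\quad\text{for all }y,y',
$$
then $\sum F_1\sum F_2\le\sum F_3\sum F_4$.

**Lemma A.1.** *Let $I$ be an interval of at most $L$ integers. Let $X(h)=\sum_{x\in I}a_xh_x$, with real coefficients satisfying $\sum a_x=0$ and $\sum a_x^2\le1/|I|$. Then $\mathbb EX=0$ and $\mathbb Ee^{tX}\le e^{C(1+t^2)}$ for all real $t$, where $C$ depends only on $n$.*

*Proof.* Translation invariance gives $\mathbb E\nabla h_x=0$, so $\mathbb EX=0$.

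Given height functions $h,h'$ vanishing at $0$, let $h^-,h^+$ be their lower and upper rounded midpoints in the integer coordinates $h_x+\rho x$. These are again height functions vanishing at $0$. With $D=h-h'$,
$$
\mathcal E_L(h)+\mathcal E_L(h')-\mathcal E_L(h^-)-\mathcal E_L(h^+)=\tfrac12\big(\mathcal E_L(D)-\mathcal E_L(D\bmod2)\big).
$$
Each bond contributes a nonnegative amount to the right side. Keep only bonds inside $I$, for which $J\ge|I|^{-2}$. By Cauchy–Schwarz,
$$
|I|^{-2}\sum_{x<y\in I}(D_x-D_y)^2\ge X(D)^2 .
$$
The energy difference is thus at least $\frac12(X(D)^2-1)$. Consequently,
$$
e^{tX(h)}\mathbb P(h)\;e^{-tX(h')}\mathbb P(h')\le e^{C(1+t^2)}\,\mathbb P(h^-)\mathbb P(h^+).
$$
The quoted inequality gives $\mathbb Ee^{tX}\,\mathbb Ee^{-tX}\le e^{C(1+t^2)}$. By Jensen's inequality, the second factor is at least one. ∎

Applying the lemma to the real and imaginary parts of $\hat h_l$ gives the first two assertions of (2.1). For the third, periodicity allows us to assume $r\le L/2$. Telescope $h_{x+r}-h_x$ through averages on dyadic intervals starting at $x$ and at $x+r$. This writes it as a sum of $O(\log(2r))$ bounded multiples of statistics covered by the lemma. Hölder's inequality and a Chernoff bound give the stated tail.
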